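# Gibbs states of infinite classical systems from stability alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aizenman, Gallavotti, Goldstein and Lebowitz showed in 1976 that a stationary state of an infinite classical system satisfies the KMS condition if it is stable under local perturbations and has strong clustering properties in time. We show that no hypothesis on the behaviour in time is needed once quasi-local perturbations are admitted. For a gas with a general pair interaction, a spatially ergodic stationary state with finite local moments is KMS if and only if it is stable under small, bounded, smooth quasi-local potentials. For classical spin lattices we prove a dynamical version in total variation, with weak finite-range disorder as the perturbation. Strictly local perturbations, taken one at a time, do not suffice.

## 1 Introduction

Thermal equilibrium of an infinite classical system with Hamiltonian $H$ is expressed by the *classical Kubo–Martin–Schwinger (KMS) condition* [GV75],
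$$\mu(\{g,f\})=\beta\,\mu\big(f\,\{g,H\}\big)\qquad\text{for all local observables } f,g. \tag{1.1}$$
For finitely many degrees of freedom, this is integration by parts against $e^{-\beta H}$. In infinite volume it describes the canonical Gibbs states of particle systems [AGG+77] and the Gibbs states of spin lattices [DV23].

Stationarity alone does not imply (1.1): the ideal gas is stationary with any velocity distribution. Further principles have therefore been used to select the Gibbs states. One can restrict the form of the state in advance [GS76], add noise to the equations of motion [OVY93, FFL94], or require *stability*. The last requirement says that an equilibrium state should survive a small change of the Hamiltonian, which is never known exactly.

Haag, Kastler and Trych-Pohlmeyer introduced this approach for infinite quantum systems [HKT74]. For quantum systems with discrete spectrum, stability in contact with an environment forces the Gibbs form [FGV86, BCK+25]. For finite classical systems, stability typically makes the density a function of the energy [LAG75]. The basic result for infinite classical systems is due to Aizenman, Gallavotti, Goldstein and Lebowitz [AGGL76]; see also Pulvirenti [Pul77]. They derive (1.1) from stability under local perturbations *together with strong clustering properties in time*.

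These additional hypotheses concern the long-time behaviour of infinitely many interacting particles. They are very hard to verify even in a Gibbs state, and here they must be assumed for a state that is not yet known to be Gibbs. To our knowledge, the following question has remained open.

> *Does stability characterize the equilibrium states of an infinite classical system, without any assumption on its long-time behaviour?*

We answer this question for homogeneous, spatially ergodic states. The answer is no if strictly local perturbations are tested one at a time, because KAM tori then support stable non-Gibbs states (Remark 3.5). The answer is yes if absolutely convergent sums of local perturbations are allowed, or if stability is uniform over local perturbations (Theorem 3.1).

The positive result assumes neither decay of correlations nor absolute continuity of local distributions. It does not even require the infinite dynamics to exist, and it covers singular and long-range forces. For spin lattices we also prove a dichotomy for the time evolution itself (Theorem 4.1). Under weak disorder a Gibbs state stays close to itself forever, whereas every other state is driven to maximal distance by some such disorder.

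The proofs have two parts. First, we place many distant copies of one perturbation, with random signs and central-limit normalization. Each particle feels almost no force, but the responses add up, and stability yields an inequality with an unknown constant. Second, we show that this inequality implies (1.1), whatever the constant is. For this we combine two frequencies into a resonant one, so that unequal temperatures contradict an integrability requirement. This step is a continuous version of an argument of Blakaj, Caro, Kouraich, Malz and Wolf [BCK+25, Theorem 3.1], who combine two energy gaps into the frequency of an auxiliary oscillator. The normalized sums in the first part are fluctuation observables, as in [GVV89].

## 2 Preliminaries and Previous Results

We introduce the two kinds of system in a common notation and define stability.

**Gases.** A configuration is a set $\{(q_i,p_i)\}\subset\mathbb R^d\times\mathbb R^d$ with distinct positions, finitely many of which lie in any bounded set. The formal Hamiltonian and the forces are
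$$H=\sum_i\Big(\tfrac12|p_i|^2+U(q_i)\Big)+\sum_{i<j}\Psi(q_i-q_j),\qquad F_i=-\nabla U(q_i)-\sum_{j\ne i}\nabla\Psi(q_i-q_j).$$
Here $\Psi\in C^1(\mathbb R^d\setminus\{0\})$ is even, and $U\in C^1(\mathbb R^d)$ is invariant under a translation group $\Gamma$, which is $\mathbb Z^d$ or $\mathbb R^d$.

A *local observable* supported in a compact set $\Lambda\subset\mathbb R^d$ is a sequence of real, smooth, symmetric functions $f_n$ on $(\mathbb R^{2d})^n$, $n\ge0$, with two properties:

- The function $f_n$ reduces to $f_{n-1}$ when one particle has its position outside $\Lambda$.
- For each $k\geq 0$, the partial derivatives of order $k$ are bounded by a polynomial in $\sum_{q_i\in\Lambda}(1+|p_i|)$ that does not depend on $n$.

Its value on a configuration is obtained by inserting the particles in $\Lambda$. The local observables form an algebra $\mathfrak A$, on which we define
$$\{g,f\}=\sum_i\big(\nabla_{q_i}g\cdot\nabla_{p_i}f-\nabla_{p_i}g\cdot\nabla_{q_i}f\big),\qquad Lg=\{g,H\}=\sum_i\big(p_i\cdot\nabla_{q_i}g+F_i\cdot\nabla_{p_i}g\big).$$
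Let $\|f\|_{C^k}$ be the supremum of the absolute values of all partial derivatives of order at most $k$ of all the $f_n$. A *local potential* is an $f\in\mathfrak A$ that does not depend on the momenta and has $\|f\|_{C^k}<\infty$ for all $k$. We write $\mathfrak B$ for the set of local potentials.

**Spin lattices.** Let $M$ be a compact connected symplectic manifold, $\Omega=M^{\mathbb Z^d}$ and $\Gamma=\mathbb Z^d$. Now $\mathfrak A=\mathfrak B$ consists of the real smooth functions of finitely many spins, and $C^k$ norms refer to a fixed finite atlas of $M$. The Hamiltonian is the sum of all translates of one element of $\mathfrak A$, and $Lg=\{g,H\}$.

In both settings, $\tau_x$ denotes translation by $x\in\Gamma$, and $\mathfrak B_\Lambda$ is the set of elements of $\mathfrak B$ supported in $\Lambda$. The bracket and $L$ commute with translations and obey the product and chain rules. Observables with disjoint supports have zero bracket. The bounded elements of $\mathfrak A$ form an algebra that generates the Borel $\sigma$-algebra.

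**Stationary states and the KMS condition.** A *state* is a probability measure on configurations. A *perturbation* is a formal sum $V=\sum_nV_n$ of elements of $\mathfrak A$ such that each bounded region meets only finitely many of their supports. Then $\{g,V\}$ is a finite sum for $g\in\mathfrak A$.

**Definition 2.1 (Stationarity).** A state $\nu$ is *stationary for $H+V$* if it solves Liouville's equation,
$$\nu\big(Lg+\{g,V\}\big)=0\qquad\text{for all }g\in\mathfrak A .$$

**Assumption 2.2 (State).** Throughout, $\mu$ is a state that is stationary for $H$ and is invariant and ergodic under $\Gamma$. For a gas we also assume that, for every compact $\Lambda$, the variable
$$\sum_{q_i\in\Lambda}\Big(1+|p_i|+\sum_{j\neq i}|\nabla\Psi(q_i-q_j)|\Big)$$
has finite moments of all orders.

Thus $g$ and $Lg$ belong to $L^r(\mu)$ for all $g\in\mathfrak A$ and $r<\infty$. For $r<\infty$, $\|\cdot\|_r$ is the norm of $L^r(\mu)$, and $\|\cdot\|_\infty$ is the supremum norm. We call $\mu$ a *KMS state* if (1.1) holds for some $\beta\in\mathbb R$ and all $f,g\in\mathfrak A$.

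For spin lattices, (1.1) is equivalent to the Dobrushin–Lanford–Ruelle equations for $\beta H$ [DV23, Theorem 1]. The corresponding equivalence for gases, with canonical Gibbs states, is the subject of [AGG+77]. As in [AGGL76], we state our conclusions in terms of the KMS condition.

KMS states respond to perturbations in a familiar way.

**Lemma 2.3 (Perturbed KMS states).** *Let $\mu$ be KMS at inverse temperature $\beta$, and let $V=\sum_nV_n$ be a perturbation with bounded terms. Suppose that the partial sums $V^{(m)}$ converge $\mu$-almost everywhere and that $\exp(|\beta|\sup_m|V^{(m)}|)\in L^2(\mu)$. Then $e^{-\beta V}\mu/\mu(e^{-\beta V})$ is stationary for $H+V$.*

*Proof.* If $\beta=0$, then $\mu(\{g,V\})=0$ by (1.1), and $\mu(Lg)=0$ by assumption. If $\beta\neq0$, apply (1.1) to $f=e^{-\beta V^{(m)}}$ and divide by $\beta$. This gives $\mu\big(f\,(Lg+\{g,V^{(m)}\})\big)=0$. Now let $m\to\infty$ and use dominated convergence. ∎

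**Stability.** For a gas, a *quasi-local potential* is a perturbation $V=\sum_nV_n$ with $V_n\in\mathfrak B$ and $\sum_n\|V_n\|_{C^k}<\infty$ for every $k$. In particular, $V$ and its derivatives of each order are bounded.

**Definition 2.4 (Stability of a gas).** The state $\mu$ is *stable* if, for every quasi-local potential $V$ and all small $\lambda$, there is a stationary state $\rho_\lambda\mu$ for $H+\lambda V$ such that $\|\rho_\lambda-1\|_2\to0$ as $\lambda\to0$.

It is *uniformly stable* if, for every $\alpha>0$, there are $\delta>0$ and $k\in\mathbb N$ with the following property. For each local potential $V$ with $\|V\|_{C^k}\le\delta$, there is a stationary state $\rho\mu$ for $H+V$ with $\|\rho-1\|_2\le\alpha$.

**Sparse ergodic averages.** The next lemma takes the place of spatial clustering.

**Lemma 2.5.** *Let $2\le r<\infty$, $w_1,\dots,w_m\in L^r(\mu)$ and $\eta>0$. There is $N_0$ such that the following holds for all $N\ge N_0$, all $D>0$ and all bounded sets $K$. There are points $x_1,\dots,x_N\in\Gamma\setminus K$, at mutual distances at least $D$, with*
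$$\Big\|\frac1N\sum_{i=1}^N\tau_{x_i}w_j-\mu(w_j)\Big\|_r\le\eta\qquad(j=1,\dots,m).$$

*Proof.* Averaging is a contraction on $L^r$, so by approximation we may assume that the $w_j$ are bounded. We may also assume that they have mean zero. Since $\|u\|_r^r\le\|u\|_\infty^{r-2}\|u\|_2^2$, it is enough to treat $r=2$.

Choose the $x_i$ independently and uniformly in $\Gamma\cap[-\ell,\ell]^d$, and let $A_\ell$ be the average of $\tau_x$ over this set. Then
$$\mathbb E\Big\|\frac1N\sum_i\tau_{x_i}w_j\Big\|_2^2\le\frac{\|w_j\|_2^2}{N}+\|A_\ell w_j\|_2^2 .$$
The last term tends to zero as $\ell\to\infty$ by the mean ergodic theorem. Suppose that $N\ge4\eta^{-2}\sum_j\|w_j\|_2^2$. By Markov's inequality, the desired bounds hold with probability at least $1/2$ for large $\ell$. The probability that the points avoid $K$ and are $D$-separated tends to one. ∎

## 3 Stability Characterizes the KMS States of a Gas

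We now state our main result.

**Theorem 3.1.** *For a state $\mu$ of a gas satisfying Assumption 2.2, the following are equivalent:*

*(i) $\mu$ is a KMS state;*

*(ii) $\mu$ is stable;*

*(iii) $\mu$ is uniformly stable.*

*If $\mu$ is not KMS, there is a single quasi-local potential $V$ with the following property. For no $\lambda\ne0$ and no $p>1$ does $H+\lambda V$ have a stationary state $\rho\mu$ with $\rho\in L^p(\mu)$.*

The proof uses a characterization of KMS states that holds in both of our settings. The forward implication is Cauchy–Schwarz, as in the classical Bogoliubov inequality [Mer67]. We need the converse.

**Proposition 3.2.** *The state $\mu$ is KMS if and only if for every compact $\Lambda$ there is $C_\Lambda<\infty$ such that*
$$|\mu(\{g,f\})|\le C_\Lambda\,\|f\|_\infty\,\|Lg\|_2\qquad\text{for all }f\in\mathfrak B_\Lambda,\ g\in\mathfrak A. \tag{3.1}$$

*Proof.* A KMS state satisfies (3.1) with $C_\Lambda=|\beta|$. Conversely, assume (3.1).

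*Step 1: rapidly oscillating test functions.* Let $\varphi\in\mathfrak B_\Lambda$, $\chi\in\mathfrak A$ and $\kappa>0$. The product and chain rules give
$$\{\chi\cos\kappa\varphi,\ \sin\kappa\varphi\}-\{\chi\sin\kappa\varphi,\ \cos\kappa\varphi\}=\kappa\{\chi,\varphi\}.$$
Applying (3.1) to both brackets on the left, we obtain
$$\kappa\,|\mu(\{\varphi,\chi\})|\le2C_\Lambda\big(\|L\chi\|_2+\kappa\|\chi L\varphi\|_2\big).$$
Divide by $\kappa$ and let $\kappa\to\infty$. This shows that $\chi L\varphi\mapsto\mu(\{\varphi,\chi\})$ is a well-defined linear functional, of norm at most $2C_\Lambda$, on a subspace of $L^2(\mu)$. By the Riesz representation theorem there is $b_\varphi$ with $\|b_\varphi\|_2\le2C_\Lambda$ such that
$$\mu(\{\varphi,\chi\})=\mu(\chi\,Y\varphi)\quad\text{for all }\chi\in\mathfrak A,\qquad\text{where } Y\varphi:=b_\varphi\,L\varphi\in L^1(\mu). \tag{3.2}$$
The first identity determines $Y\varphi$ uniquely in $L^1(\mu)$. Hence $Y:\mathfrak B\to L^1(\mu)$ is linear and commutes with translations.

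One can think of $L\varphi$ as the instantaneous frequency of the mode $e^{i\varphi}$, and of $b_\varphi$ as its inverse temperature. We show next that all modes have the same temperature.

*Step 2: resonance.* Let $\varphi,\psi\in\mathfrak B$, and choose $\Lambda$ containing both supports. Apply Step 1 to $\varphi\cos\theta+\psi\sin\theta$. By linearity of $Y$,
$$\mu\left[\left(\frac{\cos\theta\;Y\varphi+\sin\theta\;Y\psi}{\cos\theta\;L\varphi+\sin\theta\;L\psi}\right)^{2}\right]\le4C_\Lambda^2\qquad\text{for every }\theta ,$$
with the conventions $0/0=0$ and $c/0=\infty$ for $c\neq0$. By Tonelli's theorem, the squared quotient is integrable over $\theta\in[0,2\pi]$ for almost every configuration.

Fix such a configuration. If $(L\varphi,L\psi)=0$, integrability forces $(Y\varphi,Y\psi)=0$. Otherwise the denominator has a simple zero at some $\theta_0$. Since $(\theta-\theta_0)^{-2}$ is not integrable, the numerator must vanish at $\theta_0$ as well. In either case $(Y\varphi,Y\psi)$ is a multiple of $(L\varphi,L\psi)$. Thus
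$$Y\varphi\;L\psi=Y\psi\;L\varphi\qquad\mu\text{-almost everywhere}. \tag{3.3}$$

*Step 3: one temperature.* Let $E$ be the essential union of the sets $\{L\varphi\ne0\}$, $\varphi\in\mathfrak B$. It is the union of countably many of them, say $\{L\varphi_n\ne0\}$. Define $\beta=Y\varphi_n/L\varphi_n$ on $\{L\varphi_n\neq0\}$, and $\beta=0$ outside $E$. By (3.3), this definition is consistent almost everywhere, and
$$Y\varphi=\beta\,L\varphi\qquad\text{for all }\varphi\in\mathfrak B.$$
Outside $E$, both sides vanish by (3.2).

This identity determines $\beta$ on $E$, and both $Y$ and $L$ commute with translations. So $E$ and $\beta$ are translation invariant up to null sets. By ergodicity $\beta$ is constant, and (3.2) becomes
$$\mu(\{\varphi,\chi\})=\beta\,\mu(\chi\,L\varphi)\qquad\text{for all }\varphi\in\mathfrak B,\ \chi\in\mathfrak A. \tag{3.4}$$
For spin lattices this is (1.1). For a gas, (3.4) says that the momenta are Maxwellian, and stationarity then gives (1.1). This is proved in Lemma A.1. ∎

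Next we turn a violation of (3.1) into a small destabilizing potential.

**Lemma 3.3 (Amplification).** *Suppose that the state $\mu$ of a gas is not KMS. Let $r\ge2$, $r'=r/(r-1)$, $k\in\mathbb N$ and $\eta\in(0,1)$, and let $K\subset\mathbb R^d$ be compact. There are $W\in\mathfrak B$ with $\|W\|_{C^k}\le2$ and $G\in\mathfrak A$, both supported in a compact set disjoint from $K$, such that every state $\nu=\rho\mu$ with $\|\rho\|_{r'}\le R$ satisfies*
$$|\nu(LG)|\le3\sqrt r\,R\,\eta,\qquad \nu(\{G,W\})\ge(1+3\sqrt r\,R)^{-2}-R\,\eta. \tag{3.5}$$

*Proof.* By Proposition 3.2 and rescaling, there are $f\in\mathfrak B$ and $g\in\mathfrak A$ with
$$\|f\|_\infty\le1,\qquad\mu(\{g,f\})=1,\qquad\|Lg\|_2\le\eta .$$
Let $\Lambda$ be a compact set containing both supports. For large $N$, Lemma 2.5 gives points $x_1,\dots,x_N$ such that the sets $x_i+\Lambda$ are disjoint from each other and from $K$, and such that
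$$A:=\frac1N\sum_i\tau_{x_i}\{g,f\}\quad\text{satisfies}\quad\|A-1\|_r\le\eta,\qquad\Big\|\frac1N\sum_i\tau_{x_i}(Lg)^2\Big\|_{r/2}\le2\eta^2 .$$

For signs $\varepsilon_i=\pm1$, write $S_h=N^{-1/2}\sum_i\varepsilon_i\tau_{x_i}h$. If the signs are independent and uniform, Khintchine's inequality gives
$$\mathbb E\,\|S_h\|_r^r\le r^{r/2}\,\Big\|\frac1N\sum_i\tau_{x_i}h^2\Big\|_{r/2}^{r/2}.$$
By Markov's inequality, $\|S_h\|_r$ exceeds $2(\mathbb E\|S_h\|_r^r)^{1/r}$ with probability at most $1/4$. We can therefore fix signs for which both
$$\|S_f\|_r\le3\sqrt r\qquad\text{and}\qquad\|S_{Lg}\|_r\le3\sqrt r\,\eta .$$

Set
$$W=\arctan S_f,\qquad G=S_g .$$
Each particle lies in at most one of the sets $x_i+\Lambda$. Hence every partial derivative of $S_f$ of order between $1$ and $k$ is bounded by $N^{-1/2}\|f\|_{C^k}$. Since $|W|\le\pi/2$, we have $\|W\|_{C^k}\le2$ if $N$ was chosen large enough.

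As $LG=S_{Lg}$, the first bound in (3.5) is Hölder's inequality. For the second, disjointness of the supports gives $\{G,W\}=A/(1+S_f^2)$. By Jensen's inequality,
$$\nu(\{G,W\})\ge\nu\big((1+|S_f|)^{-2}\big)-\nu(|A-1|)\ge\big(1+\nu(|S_f|)\big)^{-2}-\nu(|A-1|).$$
Hölder's inequality finishes the proof. ∎

*Proof of Theorem 3.1.* Suppose that (i) holds. By Lemma 2.3, the density $e^{-\beta V}/\mu(e^{-\beta V})$ gives a stationary state for $H+V$ whenever $V$ is a local or quasi-local potential. It lies between $e^{-2|\beta|\|V\|_\infty}$ and $e^{2|\beta|\|V\|_\infty}$. This proves (ii) and (iii).

Now suppose that $\mu$ is not KMS. Assume that it is uniformly stable, and take $\delta,k$ from Definition 2.4 with $\alpha=1$. Apply Lemma 3.3 with $r=2$. Then $H+\frac\delta2W$ has a stationary state $\nu=\rho\mu$ with $\|\rho\|_2\le2$. Stationarity says that
$$\tfrac\delta2\,\nu(\{G,W\})=-\nu(LG).$$
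For small $\eta$ this contradicts (3.5) with $R=2$. So (iii) fails.

It remains to construct the potential in the last assertion, which also shows that (ii) fails. For $n=1,2,\dots$, choose $W_n$ and $G_n$ by Lemma 3.3 with
$$r=n+1,\qquad k=n,\qquad\eta=4^{-n},$$
and with $K$ containing the ball of radius $n$ about the origin and all earlier supports. Then
$$V=\sum_n2^{-n}W_n$$
is a quasi-local potential, and $\{G_n,V\}=2^{-n}\{G_n,W_n\}$.

Suppose that $\nu=\rho\mu$ is stationary for $H+\lambda V$, with $R=\|\rho\|_p<\infty$ for some $p>1$. For large $n$ we have $r'\le p$, so (3.5) applies. Testing Liouville's equation with $G_n$ gives
$$|\lambda|\,2^{-n}\Big[(1+3R\sqrt{n+1})^{-2}-R\,4^{-n}\Big]\le3R\sqrt{n+1}\;4^{-n}.$$
Letting $n\to\infty$, we find $\lambda=0$. ∎

**Remark 3.4 (Potentials suffice).** Only functions of the positions were used as perturbations, so the perturbed systems remain Newtonian. The potential $W$ couples many particles, but the force it exerts on each is $O(N^{-1/2})$. Conversely, Lemma 2.3 shows that KMS states are also stable under bounded perturbations that depend on the momenta.

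**Remark 3.5 (Individual local perturbations do not suffice).** Take $d=1$, $\Gamma=\mathbb Z$, $\Psi=0$ and $U(q)=-\cos2\pi q$. In one well, fix a closed annulus $\mathcal R=\{a\le I\le b\}$ of periodic orbits, where $I$ is the action, on which the frequency has non-zero derivative in $I$. Let $\mu$ place one particle in every well, independently and uniformly in the corresponding translate of $\mathcal R$. Assumption 2.2 holds. The momenta are bounded, so $\mu$ is not KMS, by Lemma A.1.

A fixed $V\in\mathfrak A$ affects only finitely many wells, say $n$. We use the KAM theorem in the following form [Pös82]. Let $H_0(I)$ be analytic near a closed box $B\subset\mathbb R^n$, with frequency map a diffeomorphism, and let $V$ be smooth. Then $B\times\mathbb T^n$ contains a set $\mathcal K_\lambda$, invariant under the flow of $H_0+\lambda V$, whose relative measure tends to one as $\lambda\to0$.

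Applied to $\mathcal R^n$, this gives the densities $\rho_\lambda=1_{\mathcal K_\lambda}/\mu(\mathcal K_\lambda)$. They define stationary states for $H+\lambda V$ and converge to $1$ in every $L^p(\mu)$, $p<\infty$. Thus $\mu$ is stable under each individual local perturbation.

The same argument applies to independent spins on $S^2$ with single-site energy $z^2$, distributed uniformly on a band $0<a\le z\le b<1$. This state is not Gibbs, because it does not have full support.

**Remark 3.6 (Scope).** Our hypotheses are not a subset of those in [AGGL76]. We assume homogeneity, and we ask for uniformity or for a larger class of perturbations. Remark 3.5 shows that the clustering hypotheses cannot be dropped without some such change. That example uses a periodic external field, and we do not decide whether individual local perturbations suffice when $U=0$. For gases we also require the perturbed state to have a density in some $L^p$, $p>1$. For spin lattices, closeness in total variation is enough, as we show next.

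## 4 Dynamical Stability Characterizes the Gibbs States of a Spin Lattice

For spin lattices the time evolution exists, and stability can be formulated in terms of it. We write $\Phi_t$ for the flow of $H$. The standard facts we need about such flows are collected in Lemma B.1.

A *weak disorder* is a family $(v_x)_{x\in\mathbb Z^d}$ with $v_x\in\mathfrak B_{x+\Lambda}$ for one finite set $\Lambda$, such that
$$\sum_x\|v_x\|_\infty^2<\infty\qquad\text{and}\qquad\lim_{|x|\to\infty}\|v_x\|_{C^k}=0\quad\text{for every }k .$$
With independent uniform signs $\varepsilon_x$, it defines the finite-range perturbation $V=\sum_x\varepsilon_xv_x$. Let $\Phi^\lambda_t$ be the flow of $H+\lambda V$, and let $\mu^\lambda_t$ be the image of $\mu$ under $\Phi_t^\lambda$. The total variation norm is normalized so that mutually singular states have distance $2$.

**Theorem 4.1.** *Let $\mu$ be a state of a spin lattice satisfying Assumption 2.2.*

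*(i) If $\mu$ is KMS, then for every weak disorder and almost all signs,*
$$\lim_{\lambda\to0}\ \sup_{t\ge0}\ \|\mu_t^\lambda-\mu\|_{\rm TV}=0 .$$

*(ii) If $\mu$ is not KMS, there is a weak disorder such that, for almost all signs and every $\lambda\ne0$,*
$$\sup_{t\ge0}\ \|\mu_t^\lambda-\mu\|_{\rm TV}=2 .$$

*Proof of (i).* Enumerate the sites, and let $\sigma^2=\sum_x\|v_x\|_\infty^2$. For a fixed spin configuration, the partial sums $V^{(m)}$ form a martingale in the signs, and $\mathbb E\,e^{aV^{(m)}}\le e^{a^2\sigma^2/2}$ for all real $a$. They therefore converge almost surely, and Doob's inequality gives
$$\mathbb E\,\exp\big(a\sup_m|V^{(m)}|\big)\le8e^{a^2\sigma^2/2}\qquad(a>0).$$
By Fubini's theorem, for almost all signs the sums converge $\mu$-almost everywhere and $\sup_m|V^{(m)}|$ has all exponential moments under $\mu$.

By Lemmas 2.3 and B.1(a), the state $\nu_\lambda=e^{-\beta\lambda V}\mu/\mu(e^{-\beta\lambda V})$ is invariant under $\Phi_t^\lambda$. Hence
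$$\|\mu^\lambda_t-\mu\|_{\rm TV}\le2\|\nu_\lambda-\mu\|_{\rm TV},$$
and the right side tends to zero by dominated convergence. ∎

*Proof of (ii).* *Step 1: the response is unbounded.* For $f,g\in\mathfrak A$, define
$$B_T(g,f)=\int_0^T\mu(\{g\circ\Phi_t,f\})\,dt .$$
We have $Lg\in\mathfrak A$ and $g\circ\Phi_t-g=\int_0^t(Lg)\circ\Phi_s\,ds$. Therefore
$$\mu(\{g,f\})=\frac1T\,B_T(g,f)-\frac1T\int_0^TB_t(Lg,f)\,dt .$$
Suppose that for every finite $\Lambda$ we had $|B_T(g,f)|\le C_\Lambda\|f\|_\infty\|g\|_2$ for all $T>0$, $g\in\mathfrak A$ and $f\in\mathfrak B_\Lambda$. Letting $T\to\infty$ would give (3.1), and $\mu$ would be KMS. So there are a finite set $\Lambda$ and sequences $f_n\in\mathfrak B_\Lambda$, $g_n\in\mathfrak A$ and $T_n>0$ with
$$\|f_n\|_\infty\le1,\qquad\|g_n\|_2\le2^{-n},\qquad B_{T_n}(g_n,f_n)=2^n .$$
Put
$$h_{n,u}=\{g_n\circ\Phi_u,f_n\},\qquad w_n=\int_0^{T_n}h_{n,T_n-s}\circ\Phi_s\,ds .$$
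Since $\mu$ is invariant under $\Phi_s$, we have $\mu(w_n)=2^n$.

*Step 2: construction of the disorder.* We choose inductively integers $N_n$, increasing distances $D_n$, and sets $I_n$ of $N_n$ sites. We then put
$$v_x=2^{-n}N_n^{-1/2}\,\tau_xf_n\quad\text{for }x\in I_n,$$
and $v_x=0$ at all other sites.

By Lemma 2.5, for large $N_n$ and arbitrary $D_n$ we can arrange two things. The points of $I_n$ are at distance at least $D_n$ from each other and from $I_1\cup\dots\cup I_{n-1}$, and
$$\Big\|\frac1{N_n}\sum_{x\in I_n}\tau_xw_n-2^n\Big\|_2\le1. \tag{4.1}$$
We require $N_n\ge\|f_n\|_{C^n}^2$. Then $\|v_x\|_{C^n}\le2^{-n}$ for $x\in I_n$, and $\sum_x\|v_x\|_\infty^2\le\sum_n4^{-n}$. So $(v_x)$ is a weak disorder.

Each $x\in I_n$ is at distance at least $D_n$ from every other site of $\bigcup_mI_m$. Thus, in the notation of Lemma B.1(c), for $|\lambda|\le n$ and all signs,
$$[\tau_{-x}(\lambda V)]\le c\,n\,\big(N_n^{-1/2}\|f_n\|_{C^1}+e^{-D_n/2}\big),$$
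where $c$ depends only on $M$, $\Lambda$ and $d$. The set $\{h_{n,u}:0\le u\le T_n\}$ is compact in $C(\Omega)$. By Lemma B.1(c), taking $N_n$ and $D_n$ large therefore ensures that
$$\Big\|\int_0^{T_n}(\tau_xh_{n,T_n-s})\circ\Phi_s^\lambda\,ds-\tau_xw_n\Big\|_\infty\le1\qquad(x\in I_n,\ |\lambda|\le n). \tag{4.2}$$
With $N_n$ now fixed, (B.1) allows us to increase $D_n$ until also
$$n\,T_n\,N_n^{1/2}\sum_{y\ne x}\big\|\{(\tau_xg_n)\circ\Phi_u,\,v_y\}\big\|_\infty\le2^{-n}\qquad(x\in I_n,\ 0\le u\le T_n). \tag{4.3}$$
The terms at sites $y\neq x$ enter (4.2) and (4.3) only through the separation and the bound $\|v_y\|_{C^1}\le1$. Later choices therefore do not affect these estimates.

*Step 3: a fluctuation that moves.* Let
$$G_n=N_n^{-1/2}\sum_{x\in I_n}\varepsilon_x\,\tau_xg_n .$$
By Lemma B.1(b),
$$G_n\circ\Phi^\lambda_{T_n}-G_n\circ\Phi_{T_n}=\frac{\lambda}{N_n^{1/2}}\sum_{x\in I_n}\sum_y\varepsilon_x\varepsilon_y\int_0^{T_n}\{(\tau_xg_n)\circ\Phi_{T_n-s},\,v_y\}\circ\Phi_s^\lambda\,ds .$$
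Let $n\ge|\lambda|$. By (4.3), the terms with $y\ne x$ contribute at most $2^{-n}$. The terms with $y=x$ sum to
$$\lambda\,2^{-n}\,\frac1{N_n}\sum_{x\in I_n}\int_0^{T_n}(\tau_xh_{n,T_n-s})\circ\Phi^\lambda_s\,ds .$$
Together with (4.1) and (4.2), this gives, for all signs,
$$\big\|G_n\circ\Phi^\lambda_{T_n}-G_n\circ\Phi_{T_n}-\lambda\big\|_2\le(2|\lambda|+1)\,2^{-n}.$$

On the other hand, $\mathbb E\sum_n\|G_n\|_2^2=\sum_n\|g_n\|_2^2<\infty$. So for almost all signs,
$$\|G_n\circ\Phi_{T_n}\|_2=\|G_n\|_2\longrightarrow0 .$$
For these signs and any $\lambda\neq 0$, it follows that $G_n\circ\Phi^\lambda_{T_n}\to\lambda$ in $L^2(\mu)$. The event $\{|G_n|<|\lambda|/2\}$ then has probability tending to one under $\mu$, and to zero under $\mu^\lambda_{T_n}$. ∎

## References

[AGGL76] M. Aizenman, G. Gallavotti, S. Goldstein, J. L. Lebowitz. Stability and equilibrium states of infinite classical systems. *Commun. Math. Phys.* 48 (1976), 1–14.

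[AGG+77] M. Aizenman, S. Goldstein, C. Gruber, J. L. Lebowitz, P. Martin. On the equivalence between KMS-states and equilibrium states for classical systems. *Commun. Math. Phys.* 53 (1977), 209–220.

[BCK+25] V. Blakaj, M. C. Caro, A. Kouraich, D. Malz, M. M. Wolf. Gibbs state postulate from dynamical stability. arXiv:2512.13451.

[DV23] N. Drago, C. J. F. van de Ven. DLR-KMS correspondence on lattice spin systems. arXiv:2304.03082.

[FFL94] J. Fritz, T. Funaki, J. L. Lebowitz. Stationary states of random Hamiltonian systems. *Probab. Theory Relat. Fields* 99 (1994), 211–236.

[FGV86] A. Frigerio, V. Gorini, M. Verri. The zeroth law of thermodynamics. *Physica A* 137 (1986), 573–602.

[GS76] B. M. Gurevich, Yu. M. Suhov. Stationary solutions of the Bogoliubov hierarchy equations in classical statistical mechanics. 1. *Commun. Math. Phys.* 49 (1976), 63–96.

[GV75] G. Gallavotti, E. Verboven. On the classical KMS boundary condition. *Nuovo Cimento B* 28 (1975), 274–286.

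[GVV89] D. Goderis, A. Verbeure, P. Vets. Non-commutative central limits. *Probab. Theory Relat. Fields* 82 (1989), 527–544.

[HKT74] R. Haag, D. Kastler, E. B. Trych-Pohlmeyer. Stability and equilibrium states. *Commun. Math. Phys.* 38 (1974), 173–193.

[LAG75] J. L. Lebowitz, M. Aizenman, S. Goldstein. On the stability of equilibrium states of finite classical systems. *J. Math. Phys.* 16 (1975), 1284–1287.

[Mer67] N. D. Mermin. Absence of ordering in certain classical systems. *J. Math. Phys.* 8 (1967), 1061–1064.

[MPPT78] C. Marchioro, A. Pellegrinotti, M. Pulvirenti, L. Triolo. Velocity of a perturbation in infinite lattice systems. *J. Stat. Phys.* 19 (1978), 499–510.

[OVY93] S. Olla, S. R. S. Varadhan, H. T. Yau. Hydrodynamical limit for a Hamiltonian system with weak noise. *Commun. Math. Phys.* 155 (1993), 523–560.

[Pös82] J. Pöschel. Integrability of Hamiltonian systems on Cantor sets. *Comm. Pure Appl. Math.* 35 (1982), 653–696.

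[Pul77] M. Pulvirenti. Stability, equilibrium and KMS for an infinite classical system. *J. Math. Phys.* 18 (1977).

## Appendix A. The KMS Condition for Potentials Implies the Full KMS Condition

That stationarity and Maxwellian momenta force the Gibbs property is a known principle, used for example in [OVY93]. We prove the version we need.

**Lemma A.1.** *Let $\mu$ be a state of a gas satisfying Assumption 2.2 and (3.4). Then $\mu$ satisfies (1.1). Unless $\mu$ is concentrated on the empty configuration, $\beta>0$ and, given the positions, the momenta are independent centred Gaussians with covariance $\beta^{-1}\mathbb 1$.*

*Proof.* The empty configuration satisfies (1.1) trivially, so we exclude this case. Let $Q$ denote the set of positions.

For $a\in C_c^\infty(\mathbb R^d)$, put $\phi=\sum_ja(q_j)$. Apply (3.4) to $\arctan\phi\in\mathfrak B$ and $(1+\phi^2)\chi\in\mathfrak A$. This gives
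$$\mu\Big(\sum_j\nabla a(q_j)\cdot(\nabla_{p_j}-\beta p_j)\chi\Big)=0\qquad\text{for all }\chi\in\mathfrak A.$$
Take for $\chi$ the real and imaginary parts of $\psi\,\exp\big(\mathrm i\sum_lb(q_l)\cdot p_l\big)$, with $\psi\in\mathfrak B$ and $b\in C_c^\infty(\mathbb R^d;\mathbb R^d)$. Since $\mathfrak B$ generates the $\sigma$-algebra of $Q$, almost surely
$$\sum_j\nabla a(q_j)\cdot\mu\Big[\big(\mathrm i\,b(q_j)-\beta p_j\big)\,e^{\mathrm i\sum_lb(q_l)\cdot p_l}\ \Big|\ Q\Big]=0 .$$

Using bump functions on rational balls, choose countable families of $a$ and $b$ with the following property. For any locally finite $Q$, they can give $\nabla a$ and $b$ arbitrary rational values at finitely many points of $Q$, and the value zero at all its other points. For almost every $Q$, the conditional characteristic function $c(\xi)$ of the momenta of any finitely many particles then satisfies
$$\beta\,\nabla c(\xi)=-\xi\,c(\xi).$$
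This holds first for rational $\xi$, and then for all $\xi$, because the conditional first moments are finite. Since $c(0)=1$ and $|c|\le1$, we obtain $\beta>0$ and $c(\xi)=e^{-|\xi|^2/2\beta}$.

Now let $f,g\in\mathfrak A$, and put $u_j=f\,\nabla_{p_j}g$. The mixed second derivatives of $g$ cancel in the identity
$$\{g,f\}-\beta f\,Lg=\sum_j(\nabla_{p_j}-\beta p_j)\cdot\big(f\,\nabla_{q_j}g\big)-\sum_j(\nabla_{q_j}+\beta F_j)\cdot u_j .$$
The first sum has mean zero by Gaussian integration by parts. Let $\bar u_j(Q)$ be the Gaussian average of $u_j$ over the momenta. The second sum has conditional mean $\sum_j(\nabla_{q_j}+\beta F_j)\cdot\bar u_j$.

The function $G=\sum_jp_j\cdot\bar u_j$ belongs to $\mathfrak A$, and
$$\mu(LG\mid Q)=\sum_j\big(\beta^{-1}\nabla_{q_j}\cdot\bar u_j+F_j\cdot\bar u_j\big).$$
So the second sum has mean $\beta\,\mu(LG)$, which vanishes by stationarity. ∎

## Appendix B. Locality of the Spin Dynamics

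The following facts are standard; estimates of this kind go back to [MPPT78].

**Lemma B.1.** *Let $V=\sum_xv_x$, with $v_x\in\mathfrak B_{x+\Lambda}$ for one finite set $\Lambda$ and $\sup_x\|v_x\|_{C^k}<\infty$ for all $k$. Then $H+V$ generates a continuous flow $\Phi^V_t$ on $\Omega$. For $g\in\mathfrak A$ and $T>0$, the derivatives of $g\circ\Phi_t^V$ in the individual spins are jointly continuous in time and configuration, and*
$$\|\nabla_y(g\circ\Phi^V_t)\|_\infty\le C\,e^{-|y|}\qquad(0\le t\le T), \tag{B.1}$$
*with $C$ independent of $y$. Moreover:*

*(a) A state is stationary for $H+V$ if and only if it is invariant under $\Phi_t^V$.*

*(b) For $g\in\mathfrak A$,*
$$g\circ\Phi^V_t-g\circ\Phi_t=\int_0^t\{g\circ\Phi_{t-s},V\}\circ\Phi_s^V\,ds .$$

*(c) Put $[V]=\sum_ye^{-|y|}\|\nabla_yV\|_\infty$. For every compact $\mathcal C\subset C(\Omega)$ and $T>0$,*
$$\sup_{w\in\mathcal C}\ \sup_{0\le t\le T}\ \|w\circ\Phi_t^V-w\circ\Phi_t\|_\infty\longrightarrow0\qquad\text{as }[V]\to0 .$$

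*Proof.* The velocity of each spin is a smooth function of the spins within a fixed distance $R_0$, with derivatives bounded uniformly in the site. Picard iteration therefore gives a unique global flow, together with its derivatives in the individual spins and their continuity.

Let $J_z(t)$ be the norm of the derivative of spin $z$ at time $t$ with respect to the initial spin $y$. The linearized equations give
$$J_z(t)\le\delta_{zy}+c\int_0^t\sum_{|z'-z|\le R_0}J_{z'}(s)\,ds .$$
Iterating, we obtain $J_z(t)\le e^{c't-|z-y|}$, which implies (B.1).

(a) Invariance implies stationarity by differentiation. Conversely, let $\nu$ be stationary and put $g_t=g\circ\Phi^V_t$. Freeze the spins outside a large box and smooth the resulting function. By (B.1), this gives $g^{(m)}\in\mathfrak A$ with $\{g^{(m)},H+V\}\to\{g_t,H+V\}$ uniformly. Hence $\frac d{dt}\nu(g_t)=\nu(\{g_t,H+V\})=0$.

(b) Differentiate $g\circ\Phi_{t-s}\circ\Phi_s^V$ in $s$. The chain rule applies by (B.1).

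(c) For $w\in\mathfrak A$, part (b) and (B.1) for the unperturbed flow bound the difference by $C(w,T)\,[V]$. The general case follows because $\mathfrak A$ is dense in $C(\Omega)$, composition with a flow is an isometry, and $\mathcal C$ is totally bounded. ∎
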